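\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}\newcommand{\mc}{\mathcal}\newcommand{\mf}{\mathfrak}
\newcommand{\bas}{\mathrm{bas}}\newcommand{\der}{\mathrm{der}}
\newcommand{\el}{\mathrm{ell}}\newcommand{\std}{\mathrm{std}}
\newcommand{\Irr}{\operatorname{Irr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trans}{\operatorname{Trans}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\title[The $B(G)$-parametrization and endoscopic transfer]{The $B(G)$-parametrization as the leading term of endoscopic transfer}
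\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bertoloni Meli and Oi extended the local Langlands correspondence to the whole Kottwitz set, labelling representations of the groups $G_b$ by algebraic representations of the centralizers of $L$-parameters. We show that their bijection is the leading term of an isomorphism of Grothendieck groups defined by endoscopic transfer. Over a $p$-adic field, this isomorphism exists with complex coefficients as soon as stable discrete packets are known for quasi-split groups. Over $\R$ and $\C$ the result is unconditional and integral, and we compute every term of the transfer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a local field $F$ of characteristic zero, with a Whittaker datum $\mf w$. The local Langlands correspondence sorts the irreducible representations of $G(F)$ and its inner forms into packets, indexed by the set $\Phi(G)$ of $L$-parameters. It labels the members of a packet by representations of the centralizer $S_\phi=Z_{\wh G}(\phi)$. In Kottwitz's formulation \cite[Conjecture F]{Kal}, the inner forms are the groups $G_b$ for basic $b\in B(G)$, and the labels are the irreducible representations of $S_\phi^\natural=S_\phi/(S_\phi\cap\wh G_\der)^\circ$. This \emph{basic correspondence} is known for Archimedean $F$ and for many $p$-adic groups; see \cite[\S3]{BMO}.

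For general $b$, the group $G_b$ is an inner form of a Levi subgroup of $G$. Motivated by \cite{FS}, Bertoloni Meli and Oi proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{BMO}}]\label{thm:BMO}
The basic correspondence for all standard Levi subgroups of $G$ gives, for each $\phi\in\Phi(G)$, a bijection
\[
\iota_{\mf w}\colon\coprod_{b\in B(G)}\Pi_\phi(G_b)\longrightarrow\Irr(S_\phi)
\]
onto the set of irreducible algebraic representations of $S_\phi$.
\end{theorem}

For basic $b$, the labels are dictated by endoscopy. A semisimple $s\in S_\phi$ gives an endoscopic group $H_s$ with a stable character $S\Theta_\phi^{H_s}$, and $\pi$ occurs in its transfer with coefficient $\tr(s\mid\iota_{\mf w}(\pi))$, up to the Kottwitz sign $e(G_b)$. For non-basic $b$, the labels are instead assembled from highest weights. A transfer $\Trans_{H_s}^{G_b}$ is defined in \cite[\S5]{BMO} for $p$-adic $F$, and its ``regular part'' is computed for tempered $\phi$. The remaining part and the Archimedean case are left open there.

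We use the entire transfer to define the correspondence. Let $\Theta_\pi^\std$ be the character of the standard module with Langlands quotient $\pi$. For all $b$, $\phi$ and $s$, define numbers $\Psi(\pi)(\phi,s)$ by
\begin{equation}\label{eq:Psi}
\Trans_{H_s}^{G_b}S\Theta_\phi^{H_s}
=e(G_b)\sum_{\pi\in\Pi(G_b)}\Psi(\pi)(\phi,s)\,\Theta^\std_\pi .
\end{equation}
Let $R(S_\phi)$ be the ring of virtual algebraic characters of $S_\phi$. Write $\|\phi\|$ for the length of the exponent of $\phi$ in the Langlands classification, and $\|\rho\|$ for the length of a highest weight of $\rho\in\Irr(S_\phi)$. We call $(\phi_1,\rho_1)$ \emph{lower} than $(\phi,\rho)$ if $\|\phi_1\|<\|\phi\|$, or if $\phi_1=\phi$ and $\|\rho_1\|<\|\rho\|$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Suppose that stable discrete packets are given for $G$ and its iterated endoscopic groups (Assumption \ref{ass:S}).
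\begin{enumerate}
\item Each function $s\mapsto\Psi(\pi)(\phi,s)$ is a linear combination of algebraic characters of $S_\phi$, and $\Psi$ is an isomorphism
\[
\Psi\colon\bigoplus_{b\in B(G)}\C[\Pi(G_b)]\xrightarrow{\ \sim\ }
\bigoplus_{\phi\in\Phi(G)}R(S_\phi)\otimes\C .
\]
\item Suppose also that the basic correspondence and its character identities hold for the standard Levi subgroups of $G$ (Assumption \ref{ass:R}). Then $\Psi$ has rational coefficients, and for $\pi\in\Pi_\phi(G_b)$,
\[
\Psi(\pi)=(\phi,\iota_{\mf w}(\pi))+\text{lower terms}.
\]
\item If $F$ is Archimedean, both assumptions hold, and $\Psi$ is an isomorphism
\[
\bigoplus_{b\in B(G)}\Z[\Pi(G_b)]\xrightarrow{\ \sim\ }\bigoplus_{\phi\in\Phi(G)}R(S_\phi).
\]
\end{enumerate}
\end{theorem}

Part (1) assumes nothing about inner forms, non-discrete parameters or labels inside packets. Part (2) shows that the bijection of Theorem \ref{thm:BMO} is canonical, since it can be read off from endoscopic transfer. No part of the transfer is discarded, and $\phi$ need not be tempered.

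Part (3) rests on a closed formula. Over $\R$, encode $\phi$ by a geometric parameter $(y,\Lambda)$ in the sense of Adams, Barbasch and Vogan. Let $Q$ be the standard parabolic subgroup attached to $b$, let $L$ be its Levi subgroup, and put $\mc P_Q=\wh G/\wh Q$. A point $x\in\mc P_Q$ fixed by $y$ and $s$ determines a parameter $\phi_x$ of $L$ and an element $s_x$ of its centralizer (\S\ref{ss:setup}).

\begin{theorem}\label{thm:real}
Let $F=\R$. For every $b\in B(G)$, $\phi\in\Phi(G)$ and semisimple $s\in S_\phi$,
\[
\Trans_{H_s}^{G_b}S\Theta_\phi^{H_s}
=e(G_b)\int_{x\in\mc P_Q^{y,s}}\ \sum_{\pi\in\Pi_{\phi_x}(L_b)}
\tr(s_x\mid\iota_{\mf w_L}(\pi))\,\Theta_\pi^\std\ d\chi .
\]
Here $G_b=L_b$, the packets and labels on the right belong to the basic correspondence for $L$, and we integrate with respect to the Euler characteristic.
\end{theorem}

The definition of the non-basic transfer goes back to Shin \cite{Shin} and Bertoloni Meli \cite{BM}. For basic $b$, Theorem \ref{thm:main}(1) is a reformulation of Arthur's local character relations \cite{Art96}. To pass to all $b$, we identify the regular part with Segal's induction of characters \cite{Seg} and show that the remainder is a nilpotent perturbation of it. The use of flags fixed by a parameter is modelled on the standard modules of Kazhdan and Lusztig \cite{KL}. Theorem \ref{thm:real} contains a formula for stable discrete series constants. Earlier formulas for discrete series characters, which do not use the dual flag variety, are in \cite{Herb,GKM,SV}.

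There is related work in other directions. Atobe \cite{Ato} computes Jacquet modules of tempered packets of $p$-adic symplectic and odd orthogonal groups. Transfer to pure inner forms is described geometrically in \cite{CHL}. Dillery and Schwein \cite{DS} give an analogue of Theorem \ref{thm:BMO} for the rigid gerbe and discrete parameters.

One would like $\Psi$ to be integral over every local field. For $p$-adic $F$ we prove only rationality, our results are conditional, and we do not give a closed formula for the non-regular terms.

\section{Preliminaries}

Let $(T,B,\{X_\alpha\})$ be an $F$-splitting giving rise to $\mf w$, and let $\Gamma$ be the absolute Galois group of $F$. Throughout, $Q$ is a standard parabolic subgroup with standard Levi subgroup $L$. We write $A_L$ for the split center of $L$ and put $A_{\wh L}=Z(\wh L)^{\Gamma,\circ}$. Normalized induction of characters is denoted $I_L^G$.

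Virtual characters have complex coefficients. For $p$-adic $F$, ``infinitesimal character'' means cuspidal support. Only finitely many irreducible representations have a given infinitesimal character, and their characters span the same space as their standard characters.

Fix a positive definite form on $X_*(\wh T)_\Q$, invariant under $\Gamma$ and the Weyl group. It gives a conjugation-invariant norm on real cocharacters of $\wh G$. It also identifies the rational characters and cocharacters of any torus in $\wh G$.

For a constructible function $f$ on a complex variety, put $\int f\,d\chi=\sum_v v\,\chi(f^{-1}(v))$. Such integrals satisfy Fubini's theorem. If a torus acts and preserves $f$, we may restrict the integral to the fixed locus. We call this \emph{localization}.

\subsection{Review of the Kottwitz set}

Call a character of $A_{\wh L}$ \emph{positive} if the corresponding rational cocharacter defines the parabolic subgroup $\wh Q$. Let $B(L)_\bas^+$ consist of the basic $b$ whose Kottwitz invariant $\kappa_L(b)\in X^*(Z(\wh L)^\Gamma)$ is positive on $A_{\wh L}$. Then
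\begin{equation}\label{eq:BG}
B(G)=\coprod_Q B(L)^+_\bas ,
\end{equation}
and $G_b=L_b$ for $b\in B(L)_\bas^+$. For $p$-adic $F$, the map $\kappa_L$ is a bijection from $B(L)_\bas$ to $X^*(Z(\wh L)^\Gamma)$. See \cite[\S2.1]{BMO}.

\subsection{Characters of disconnected reductive groups}

Let $S\subset\wh G$ be a reductive subgroup, possibly disconnected. For a rational cocharacter $\xi$ of $S$ and $V\in R(S)$, let $V[\xi]\in R(Z_S(\xi))$ be the part on which $\xi$ has weight $\|\xi\|^2$.

\begin{lemma}\label{lem:HW}
Let $\rho\in\Irr(S)$ and $\|\xi\|\ge\|\rho\|$. Then $\rho[\xi]\ne0$ if and only if $\xi$ is an extremal weight of $\rho$. The extremal weights form one $S$-conjugacy class. If $\xi$ is one of them, then $\rho[\xi]$ is irreducible and determines $\rho$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\rho[\xi]$ is the $\xi$-weight space for any maximal torus containing $\xi$. The lemma is then the highest weight classification of \cite[Theorem 2.16]{AHR}.
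\end{proof}

Let $s\in S$ be semisimple and let $A$ be a maximal torus of $Z_S(s)$. We call $sA$ a \emph{Cartan coset}. Every semisimple element of $sS^\circ$ is $S^\circ$-conjugate into $sA$ \cite[1.14]{Lus}, and $A$ is a maximal torus in the centralizer of each element of $sA$. We call $t\in sA$ \emph{generic} if the Zariski closure of $\langle t\rangle$ contains $A$. Such $t$ exist, because a power of $s$ lies in $A$.

\begin{lemma}\label{lem:Cartan}
A class function on the semisimple elements of $S$ which is regular on every Cartan coset lies in $R(S)\otimes\C$.
\end{lemma}

\begin{proof}
The morphism $sA\to sS^\circ/\!/S^\circ$ is surjective, and its target is normal. A regular function constant on its fibers is the pullback of a rational function on the target, and surjectivity excludes poles. Finally, $\C[S]^S=R(S)\otimes\C$.
\end{proof}

The next lemma is a variant of Segal's induction \cite{Seg}.

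\begin{lemma}\label{lem:Lef}
Let $\rho$ be an algebraic representation of a closed subgroup $K\subset\wh G$, and let $X\subset\wh G/K$ be constructible and $S$-stable. Then
\[
s\longmapsto\int_{gK\in X^s}\tr(g^{-1}sg\mid\rho)\,d\chi
\]
is the character of an element of $R(S)$.
\end{lemma}

\begin{proof}
We prove the assertion for $\int_{X^s}\tr(s\mid\mc E_x)\,d\chi$, where $\mc E$ is an equivariant vector bundle on a locally closed $S$-stable subvariety $X$ of a projective space. This suffices by additivity.

If $X$ is smooth and projective, the Lefschetz formula \cite{Nie} shows that the trace of $s$ on $\sum_{p,q}(-1)^{p+q}H^q(X,\Omega^p\otimes\mc E)$ equals
\[
\sum_Z\int_Z\operatorname{ch}_s(\mc E)\,c_{\rm top}(TZ)=\sum_Z\chi(Z)\tr(s\mid\mc E_z).
\]
Here $Z$ runs over the components of $X^s$ and $z\in Z$. This is the required function.

In general, a twist of $\mc E$ is generated by a finite-dimensional $S$-stable space of sections, which gives an equivariant map to a Grassmannian. An equivariant resolution of the closure of its graph is smooth and projective, and it carries an equivariant bundle agreeing with $\mc E$ over a common dense invariant open set. The complements have smaller dimension, so we conclude by induction.
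\end{proof}

\subsection{$S$-groups of $L$-parameters}\label{ss:Sgroups}

A \emph{pair} $(\phi,s)$ consists of a parameter and a semisimple $s\in S_\phi$. Put
\[
\mc R(G)=\bigoplus_{\phi\in\Phi(G)}R(S_\phi),\qquad
\mc R^\natural(G)=\bigoplus_{\phi\in\Phi(G)}R(S^\natural_\phi).
\]
We regard their elements as functions on conjugacy classes of pairs. Let $\mc R^\natural(L)^+\subset\mc R^\natural(L)$ be spanned by the irreducible representations on which $A_{\wh L}$ acts by a positive character.

Let $(\phi',\rho')$ be such a basis element, with corresponding cocharacter $\xi$. Let $\phi$ be $\phi'$ regarded as a parameter of $G$, so that $Z_{S_\phi}(\xi)=S_\phi\cap\wh L$. There is a unique $\rho\in\Irr(S_\phi)$ with
\begin{equation}\label{eq:HW}
\|\rho\|=\|\xi\|,\qquad \rho[\xi]=\rho' .
\end{equation}
The map $(Q,\phi',\rho')\mapsto(\phi,\rho)$ is a bijection between the bases of $\bigoplus_Q\mc R^\natural(L)^+$ and $\mc R(G)$. This is the group-theoretic content of \cite[\S4]{BMO}. The bijection $\iota_{\mf w}$ is its composite with the basic correspondences.

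The \emph{rank} $r(\phi,s)$ is the dimension of a maximal torus of $Z_{S_\phi}(s)$. It depends only on the component of $S_\phi$ containing $s$. A pair of $L$ has the same rank in $L$ as in $G$, since the torus can be chosen to contain $A_{\wh L}$.

Each parameter is uniquely the twist of a bounded parameter $\phi_0$ by $w\mapsto|w|^{e_\phi}$, where $e_\phi$ is a real cocharacter of $S_{\phi_0}$. We put $\|\phi\|=\|e_\phi\|$.

\subsection{Jacquet functors}

Call $\gamma\in L(F)$ \emph{contracting} if all its eigenvalues on the Lie algebra $\mf n$ of the unipotent radical of $Q$ have absolute value less than $1$. Let $J_Q$ be the normalized Jacquet functor if $F$ is $p$-adic. If $F$ is Archimedean, let $J_Q=\delta_Q^{-1/2}\otimes\sum_i(-1)^iH_i(\mf n,-)$ on Harish-Chandra modules. By Casselman \cite{Cas} and Hecht--Schmid \cite[Theorem 3.6]{HS},
\begin{equation}\label{eq:J}
|D_G(\gamma)|^{1/2}\,\Theta(\gamma)=|D_L(\gamma)|^{1/2}\,J_Q\Theta(\gamma)
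\end{equation}
for regular contracting $\gamma$, where $D_G$ and $D_L$ are the Weyl discriminants. The map $J_Q$ preserves integrality and is compatible with infinitesimal characters.

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item The maps $J_Q$ are transitive and preserve stability.
\item For a standard Levi subgroup $M$,
\[
J_Q\circ I_M^G=\sum_w I^L_{L\cap wMw^{-1}}\circ w\circ J_{M\cap w^{-1}Qw},
\]
where $w$ runs over the minimal representatives of the relative Weyl double cosets.
\item Let $\Theta$ be essentially square-integrable and $Q\ne G$. Every central character $\omega$ occurring in $J_Q\Theta$ satisfies $|\omega(a)|<1$ for contracting $a\in A_L(F)\cap G_\der(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\in A_L(F)$ is contracting, so is $a^n\gamma$ for large $n$. The value of a virtual character of $L(F)$ at $a^n\gamma$ is a finite sum of exponentials in $n$. Hence identities and stability can be checked on contracting elements, and (1) follows from \eqref{eq:J}.

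For (2), let $P$ be the standard parabolic subgroup with Levi subgroup $M$. At a strongly regular $\gamma$, the normalized induced character is a sum over the conjugates $P'$ of $P$ containing the torus $Z_G(\gamma)$. Group these by their position $w$ relative to $Q$. Within each group, $P'\mapsto P'\cap L$ is a bijection onto the conjugates of $wPw^{-1}\cap L$ containing that torus. If $\gamma$ is contracting, so is its image in the Levi quotient of $P'$, relative to the parabolic subgroup cut out by $Q$. Now apply \eqref{eq:J} in that quotient.

Part (3) is Casselman's criterion for $p$-adic $F$. For Archimedean $F$, it follows from \eqref{eq:J} and the rapid decay of normalized discrete series characters on Cartan subgroups modulo the center \cite{HC83}.
\end{proof}

\section{The $B(G)_\bas$ form of the correspondence}

\subsection{Stable packets and transfer}

A pair $(\phi,s)$ defines a refined endoscopic datum with $\wh H_s=Z_{\wh G}(s)^\circ$ and $\mc H_s=\wh H_s\,\phi(W_F)$. If $\mc H_s$ is not an $L$-group, we replace $H_s$ by a $z$-extension in the usual way. We choose the auxiliary embedding of $\mc H_s$ to be bounded and omit it from the notation. Let $\mathscr C$ be the class of quasi-split groups obtained from $G$ by repeatedly taking endoscopic groups, Levi subgroups included, and $z$-extensions if any are needed.

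For a $p$-adic group $G'$, let $D_\el(G')$ be the span of the unramified twists of Arthur's elliptic tempered characters $\Theta_\tau$. If $G'$ is quasi-split, let $SD_\el(G')$ be its stable part.

\begin{assumption}\label{ass:S}
For $G'\in\mathscr C$, the essentially square-integrable representations of $G'(F)$ are partitioned into finite non-empty packets, indexed by the discrete parameters. Each packet carries a stable combination $S\Theta_\phi$ with positive integer coefficients. The assignment $\phi\mapsto S\Theta_\phi$ is compatible with isomorphisms, character twists, central characters and pullback to $z$-extensions. If $F$ is $p$-adic, the $S\Theta_\phi$ span $SD_\el(G')$.
\end{assumption}

For Archimedean $F$ this is known, with $S\Theta_\phi$ the sum over Langlands's packet \cite{She82}.

For a general parameter $\phi$, define $S\Theta_\phi$ by induction from a Levi subgroup in which $\phi$ is discrete. Thus $I_M^GS\Theta^M_\phi=S\Theta^G_\phi$ for all $\phi\in\Phi(M)$. By the disjointness theorems of Harish-Chandra and Langlands, the $S\Theta_\phi$ are positive integral combinations of pairwise disjoint sets of standard characters.

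For basic $b$, put $\Theta^b_{\phi,s}=\Trans_{H_s}^{G_b}S\Theta_\phi^{H_s}$. We use the transfer factor normalized by $\mf w$ and $b$ as in \cite{Kal}, and the matching normalization of class field theory. The standard properties of this factor give the following.
\begin{enumerate}
\item[(T1)] $\Theta^b_{\phi,s}$ depends only on the conjugacy class of the pair.
\item[(T2)] $\Theta^b_{\phi,sz}=\kappa_G(b)(z)\,\Theta^b_{\phi,s}$ for $z\in Z(\wh G)^\Gamma$.
\item[(T3)] Suppose that the pair comes from a standard Levi subgroup $M$. If $b$ is the image of some $b_M\in B(M)_\bas$, which is then unique, $\Theta^b_{\phi,s}$ is induced from $\Theta^{b_M}_{\phi,s}$. Otherwise $\Theta^b_{\phi,s}=0$.
\end{enumerate}

\subsection{The refined correspondence}

\begin{assumption}\label{ass:R}
The basic correspondence holds for every standard Levi subgroup $L$ of $G$ and is compatible with the Langlands classification. For $b\in B(L)_\bas$ and every pair $(\phi,s)$ of $L$ with $\phi$ bounded,
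\begin{equation}\label{eq:ECI}
\Theta^b_{\phi,s}=e(L_b)\sum_{\pi\in\Pi_\phi(L_b)}\tr(s\mid\iota_{\mf w_L}(\pi))\,\Theta_\pi^\std .
\end{equation}
\end{assumption}

Then \eqref{eq:ECI} holds for all $\phi$. Indeed, $S_\phi$ lies in the Levi subgroup centralizing $e_\phi$, so we may twist and apply (T3).

Assumption \ref{ass:R} is known for Archimedean $F$. The correspondence is described in \cite[\S3.1]{BMO}. The identities are Shelstad's \cite{She82,She08}, stated for rigid inner forms in \cite[\S5.6]{KalRig}. In passing to $B(L)_\bas$ \cite{KT}, the transfer factor and the pairing change by the same scalar, which comes from evaluating the Newton point of $b$ on a lift of $s$.

\subsection{The basic case of the main theorem}

We recall Arthur's results \cite{Art93}, \cite[Proposition 3.5, Theorems 6.1 and 6.2]{Art96}; see also \cite[Chapter XI]{MW}. Let $G'$ be a connected reductive $p$-adic group, and let $W(M)$ denote the relative Weyl group of a Levi subgroup $M$.
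\begin{enumerate}
\item[(A1)] Induction identifies $\bigoplus_M D_\el(M)_{W(M)}$, summed over conjugacy classes of Levi subgroups, with the space of virtual characters of $G'(F)$. The twists of the $\Theta_\tau$ form an orthogonal basis of $D_\el(G')$ for the elliptic inner product. Here distinct central characters are declared orthogonal.
\item[(A2)] For quasi-split $G'$, an element of $D_\el(G')$ which is stable on the elliptic set is stable.
\item[(A3)] Transfer gives an isomorphism $\bigoplus_{\mf e}SD_\el(\mf e)_{\operatorname{Aut}(\mf e)}\to D_\el(G')$, summed over the elliptic endoscopic data. The summands have orthogonal images, and the map is a similitude on each.
\end{enumerate}

\begin{lemma}\label{lem:span}
For $G'\in\mathscr C$, the $S\Theta_\phi$ form a basis of the stable virtual characters.
\end{lemma}

\begin{proof}
They are independent by disjointness. For Archimedean $F$ they span by \cite[Chapter 18]{ABV}. For $p$-adic $F$, write a stable virtual character as $\sum_M I_M^{G'}\Theta_M$ with $\Theta_M\in D_\el(M)^{W(M)}$. Choose $M$ maximal with $\Theta_M\neq0$. The induced character formula shows that $\Theta_M$ is stable on the elliptic set. By (A2) and Assumption \ref{ass:S}, it is a combination of the $S\Theta^M_\phi$. Subtract $I_M^{G'}\Theta_M$ and repeat.
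\end{proof}

\begin{proposition}\label{prop:basic}
For each standard Levi subgroup $L$, equation \eqref{eq:Psi} for $L$ defines an isomorphism
\[
\Psi_L^\bas\colon\bigoplus_{b\in B(L)_\bas}\C[\Pi(L_b)]\to\mc R^\natural(L)\otimes\C .
\]
On the image of the summand indexed by $b$, the group $Z(\wh L)^\Gamma$ acts by $\kappa_L(b)$. Under Assumption \ref{ass:R}, $\Psi^\bas_L(\pi)=\iota_{\mf w_L}(\pi)$.
\end{proposition}

\begin{proof}
Under Assumption \ref{ass:R}, everything follows from \eqref{eq:ECI}. So let $F$ be $p$-adic and use only Assumption \ref{ass:S}. We may take $L=G$. Fix a basic $b$ and put $\kappa=\kappa_G(b)$.

Call a pair of $M$ \emph{elliptic} if its rank is $\dim A_{\wh M}$. By centralizing a maximal torus of $Z_{S_\phi}(s)$, we see that every pair of $G$ comes from an elliptic pair of a standard Levi subgroup $M$. This $M$ is unique up to conjugacy, and the elliptic pair is unique up to $W(M)$. Put $A'_M=(A_{\wh M}\cap\wh G_\der)^\circ$, so that $Z(\wh M)^\Gamma=Z(\wh G)^\Gamma A'_M$.

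The group $S_\phi^\natural$ is finite modulo $Z(\wh G)^\Gamma$. Every semisimple element of $s(S_\phi\cap\wh G_\der)^\circ$ is conjugate into the Cartan coset $sA_M'$. Hence the $\kappa$-part of $\mc R^\natural(G)\otimes\C$ consists of the functions $f$, supported on finitely many parameters, which satisfy
\begin{equation}\label{eq:rel}
f(\phi,sza)=\kappa(z)f(\phi,s)\qquad(z\in Z(\wh G)^\Gamma,\ a\in A'_M)
\end{equation}
on the elliptic pairs of each $M$. This forces $f$ to vanish on those pairs unless $za\mapsto\kappa(z)$ is well defined. By Kottwitz's bijection, that happens exactly when $b$ comes from some $b_M\in B(M)_\bas$. The character is then $\kappa_M(b_M)$.

Let $V$ be the vector space generated by the classes of pairs, with the relations dual to \eqref{eq:rel}. Then $V=\bigoplus_M(V_M)_{W(M)}$, where $M$ runs over the classes of Levi subgroups of $G_b$. Here $V_M$ is generated by the elliptic pairs of $M$, with $Z(\wh M)^\Gamma$ acting through $\kappa_M(b_M)$.

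An elliptic pair is the same as an elliptic refined endoscopic datum together with a discrete parameter for it. By Assumption \ref{ass:S}, (T1), (T2) and (A3), transfer is therefore an isomorphism $V_M\to D_\el(M_{b_M})$. It is $W(M)$-equivariant, because $W(M)$ has representatives preserving the splitting of $M$ and the class $b_M$. By (T3) and (A1), the map $(\phi,s)\mapsto\Theta^b_{\phi,s}$ identifies $V$ with the space of virtual characters of $G_b(F)$.

Up to the sign $e(G_b)$, the map $\Psi_G^\bas$ is the transpose of this isomorphism, restricted to finitely supported functionals. We must check that finite support means the same for the basis of pairs as for the basis of standard characters. In $D_\el(M_{b_M})$, the pairs and the $\Theta_\tau$ give two orthogonal algebraic bases. Both transition matrices therefore have finite rows and finite columns. The transition matrix between the induced $\Theta_\tau$ and the standard characters is block diagonal, with one finite block for each infinitesimal character. This completes the proof.
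\end{proof}

\section{The construction}

\subsection{The non-basic transfer}

The group ${}^LG$ acts on $\mc P_Q={}^LG/{}^LQ=\wh G/\wh Q$. For a pair $(\phi,s)$, the fixed locus $\mc P_Q^s$ is a finite union of $\wh H_s$-orbits, each a flag variety of $\wh H_s$. Let $\mc Y(s)$ be the set of those orbits which are stable under $\mc H_s$.

Each $Y\in\mc Y(s)$ corresponds to a standard parabolic subgroup $Q_Y\subset H_s$, with Levi subgroup $H_Y$. Write the point of $Y$ fixed by the standard Borel subgroup of $\wh H_s$ as $g_Y\wh Q$, where $g_Y\wh Tg_Y^{-1}$ is the standard maximal torus of $\wh H_s$. Conjugation by $g_Y^{-1}$, which we denote by a subscript $Y$, makes $H_Y$ an endoscopic group of $L$ with semisimple element $s_Y$. For $b\in B(L)_\bas^+$, define
\begin{equation}\label{eq:Trans}
\Trans^{G_b}_{H_s}=\sum_{Y\in\mc Y(s)}\Trans_{H_Y}^{L_b}\circ J_{Q_Y}.
\end{equation}
The set $\mc Y(s)$ is the set of Weyl double cosets indexing embedded endoscopic data in \cite[\S5.4]{BMO}. So for $p$-adic $F$, \eqref{eq:Trans} is the transfer of \cite[\S5.2]{BMO}, without the twist by a modulus character.

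By Lemmas \ref{lem:J} and \ref{lem:span}, we can write
\[
J_{Q_Y}S\Theta^{H_s}_\phi=\sum_{\phi'}c_Y(\phi')\,S\Theta^{H_Y}_{\phi'},\qquad c_Y(\phi')\in\Q .
\]
For $f\in\mc R(L)\otimes\C$, put
\begin{equation}\label{eq:E}
E_Qf(\phi,s)=\sum_{Y\in\mc Y(s)}\sum_{\phi'}c_Y(\phi')\,f(\phi'_Y,s_Y).
\end{equation}
Comparing with \eqref{eq:Psi} gives
\begin{equation}\label{eq:factor}
\Psi(\pi)=E_Q\Psi_L^\bas(\pi)\qquad(b\in B(L)^+_\bas,\ \pi\in\Pi(G_b)).
\end{equation}

\subsection{The regular part}

Suppose that $x=g\wh Q$ is fixed by $s$ and by the whole image of $\phi$. Let $(\phi_x,s_x)$ be the projection of $g^{-1}(\phi,s)g$ to ${}^LL$. Since pairs are completely reducible, this projection is conjugate to $g^{-1}(\phi,s)g$ under the unipotent radical $\wh U$ of $\wh Q$. Define
\[
E^0_Qf(\phi,s)=\int_{\mc P_Q^{\phi,s}}f(\phi_x,s_x)\,d\chi .
\]

\begin{proposition}\label{prop:reg}
Let $(Q,\phi',\rho')$ correspond to $(\phi,\rho)$ as in \eqref{eq:HW}. Then $E_Q^0\rho'-\rho$ is an integral combination of irreducible representations of $S_\phi$ of length less than $\|\rho\|$. Consequently
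\[
E^0=\sum_Q E_Q^0\colon\bigoplus_Q\mc R^\natural(L)^+\to\mc R(G)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
By complete reducibility, $V=E^0_Q\rho'$ is supported on the parameter $\phi$. Put $S=S_\phi$. For the same reason, the locus in $\mc P_Q^\phi$ where $\phi_x$ is equivalent to $\phi'$ is $X=S/(S\cap\wh Q)$. So $V\in R(S)$ by Lemma \ref{lem:Lef}.

Let $\xi$ be as in \eqref{eq:HW}. Any rational cocharacter $\zeta'$ of $S\cap\wh L$ acts on $\rho'$ with weight $(\zeta',\xi)$, since $\rho'$ is trivial on $(S\cap\wh L_\der)^\circ$. Let $\zeta$ be a rational cocharacter of $S$ with $\|\zeta\|\ge\|\xi\|$, and let $s\in Z_S(\zeta)$ be semisimple. Evaluate $V$ on the translates of $s$ by the image of $\zeta$, and localize with respect to that torus. We find that $V[\zeta](s)$ is the integral of $\tr(s_x\mid\rho')$ over the points $x\in X^{s,\zeta}$ with $(\zeta_x,\xi)=\|\zeta\|^2$.

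Since $\|\zeta_x\|=\|\zeta\|$, this condition means $\zeta_x=\xi$. There are no such points unless $\zeta$ is $S$-conjugate to $\xi$. For $\zeta=\xi$ the only one is the base point, so $V[\xi]=\rho'$. By Lemma \ref{lem:HW}, $(V-\rho)[\zeta]=0$ whenever $\|\zeta\|\geq\|\rho\|$.

Suppose that $V-\rho$ had a constituent of length at least $\|\rho\|$. Choose one of maximal length, and let $\zeta$ be an extremal weight of it. Lemma \ref{lem:HW} gives $(V-\rho)[\zeta]\ne0$, a contradiction. The last assertion follows, because $S_\phi$ has only finitely many irreducible representations of bounded length.
\end{proof}

\subsection{The non-regular part}

\begin{proposition}\label{prop:E}
Let $f\in\mc R(L)\otimes\C$.
\begin{enumerate}
\item $(E_Q-E_Q^0)f(\phi,s)$ is a linear combination, with coefficients independent of $f$, of values $f(\phi',s')$ with
\[
r(\phi',s')>r(\phi,s)\quad\text{and}\quad\|\phi'\|>\|\phi\|.
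\]
\item $E_Qf\in\mc R(G)\otimes\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $tA$ be a Cartan coset of $S_\phi$, with $t$ generic. For each $s\in tA$, the group $\mc H_t$ is the centralizer of $A$ in $\mc H_s$. Thus $H_t$ is a Levi subgroup of $H_s$, we have $A=A_{\wh H_t}$, and $\phi$ is discrete for $H_t$.

Since $\mc P_Q^t=(\mc P_Q^s)^A$, each member of $\mc Y(t)$ lies in a unique $Y\in\mc Y(s)$. The $\wh H_t$-orbits on $Y^A$ are indexed by the absolute Weyl double cosets of $H_s$ for $H_Y$ and $H_t$. Such an orbit is $\mc H_t$-stable exactly when the minimal representative is Galois-fixed. So the members of $\mc Y(t)$ in $Y$ index the terms of Lemma \ref{lem:J}(2) for $J_{Q_Y}I_{H_t}^{H_s}S\Theta^{H_t}_\phi$. As induction preserves the parameter of a stable character, we obtain
\begin{equation}\label{eq:coset}
E_Qf(\phi,s)=\sum_{Y\in\mc Y(t)}\sum_{\phi'}c_Y(\phi')\,f(\phi'_Y,s_Y)\qquad(s\in tA).
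\end{equation}
Here the $c_Y(\phi')$ are computed in $H_t$, so they do not depend on $s$.

We prove (1). The orbits with $Q_Y=H_t$ are the points of $\mc P_Q^t$ fixed by $\mc H_t$. Since $\phi$ is discrete for $H_t$, these are all the points of $\mc P_Q^{\phi,t}$. By localization with respect to $A$, they contribute $E^0_Qf(\phi,s)$.

For any other $Y$, the torus $A_{\wh H_Y}$ strictly contains $A$ and centralizes $(\phi',s)$. Hence the rank increases. If $c_Y(\phi')\neq0$, comparison of central characters shows that $e_\phi$ is the orthogonal projection of $e_{\phi'}$ to $X_*(A)_\R$. By Lemma \ref{lem:J}(3), $e_{\phi'}\neq e_\phi$. Hence $\|\phi'\|>\|\phi\|$.

We prove (2). The right side of \eqref{eq:coset} is regular in $s$, so $E_Qf(\phi,\cdot)\in R(S_\phi)\otimes\C$ by Lemma \ref{lem:Cartan}. It remains to show that a given $\psi\in\Phi(L)$ occurs as $\phi'_Y$ in \eqref{eq:coset} for only finitely many $\phi$.

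After conjugation we may assume that $g_Y=1$ and $\phi'=\psi$. Then $t\in S_\psi\cap\wh L$ and $\mc H_t=Z_{\wh G}(t)^\circ\psi(W_F)$. Up to conjugacy in $S_\psi\cap\wh L$, the element $t$ lies in one of finitely many Cartan cosets. Each of these lies in a diagonalizable group, whose elements have only finitely many connected centralizers in $\wh G$. This leaves finitely many possibilities for $(\mc H_t,Q_Y)$. For each of them, fix a standard character occurring in $S\Theta_\psi^{H_Y}$. If $c_Y(\psi)\ne0$, then the discrete packet of $H_t$ attached to $\phi$ has a member with the corresponding infinitesimal character. Only finitely many packets do.
\end{proof}

\subsection{Proof of the main theorem, parts (1) and (2)}\label{ss:proof}

By \eqref{eq:BG} and Proposition \ref{prop:basic}, the maps $\Psi_L^\bas$ identify $\bigoplus_{b\in B(G)}\C[\Pi(G_b)]$ with $\bigoplus_Q\mc R^\natural(L)^+\otimes\C$. By \eqref{eq:factor}, $\Psi$ then becomes $E=\sum_QE_Q$, which takes values in $\mc R(G)\otimes\C$ by Proposition \ref{prop:E}(2).

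Grade the source and target of $E$ by the rank of the pairs on which a function is supported. This is possible because the rank is a class function on component groups, and tensoring with a representation of a component group preserves $\mc R^\natural(L)^+$. Only finitely many degrees occur. The isomorphism $E^0$ preserves the grading, since $(\phi_x,s_x)$ is $\wh G$-conjugate to $(\phi,s)$. The map $E-E^0$ strictly lowers it, by Proposition \ref{prop:E}(1). Therefore
\begin{equation}\label{eq:unip}
E\circ(E^0)^{-1}-1\ \text{ is nilpotent},
\end{equation}
which proves (1).

Under Assumption \ref{ass:R}, we have $\Psi(\pi)=E_Q\rho'$ with $\rho'=\iota_{\mf w_L}(\pi)$. By Proposition \ref{prop:reg}, $E^0_Q\rho'$ is $(\phi,\iota_{\mf w}(\pi))$ plus lower terms. By Proposition \ref{prop:E}(1), $(E_Q-E^0_Q)\rho'$ is supported on parameters $\phi_1$ with $\|\phi_1\|<\|\phi\|$. This gives the leading term.

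For rationality, fix $\phi_1$ and write $m=E_Q\rho'(\phi_1,\cdot)=\sum_\rho a_\rho\tr\rho$. Let $\tau\in\operatorname{Aut}(\C)$ act on roots of unity by $k\in\wh\Z^\times$. If $s$ has finite order, then $s$ and $s^k$ have the same centralizer and the same fixed flags. So \eqref{eq:E} gives $m(s^k)=\tau(m(s))$. The characters $\tr\rho$ satisfy the same relation. Elements of finite order are Zariski dense in $S_{\phi_1}$, so $\tau(a_\rho)=a_\rho$. This proves (2). \qed

\begin{remark}
Make Assumption \ref{ass:R} and let $\phi$ be bounded. In \eqref{eq:Psi}, $E^0$ then accounts for exactly the tempered standard characters. If $s$ centralizes a maximal torus of $S_\phi$, localization turns $E_Q^0\rho'(\phi,s)$ into the Weyl sum $\langle\pi,s\rangle_{\rm reg}$ of \cite{BMO}. This recovers the identity for the regular part proved there. It also shows that the regular part is the tempered part for every group; the case of $\mathrm{GL}_n$ is \cite[Appendix A]{BMO}.
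\end{remark}

\section{The Archimedean endoscopic character identity}

If $F=\C$, the groups $H_t$ in \eqref{eq:coset} are tori. Then $E=E^0$, and Theorem \ref{thm:main}(3) follows from Proposition \ref{prop:reg}. From now on $F=\R$.

\subsection{Setup}\label{ss:setup}

Write $W_\R=\C^\times\sqcup j\C^\times$ and $\phi(z)=z^\mu\bar z^{\nu}$ for $z\in\C^\times$. Thus $\mu\in\wh{\mf g}$ is the infinitesimal character of the packet. Let $\wh{\mf g}_n$ be the $n$-eigenspace of $\operatorname{ad}\mu$, and put
\[
y=\exp(\pi i\mu)\phi(j)\in\wh G\rtimes\Gamma,\qquad
\Lambda=\mu+\bigoplus_{n\in\Z_{<0}}\wh{\mf g}_n .
\]
We call $\Lambda$ the \emph{flat} of $\mu$. It is also the flat of each of its elements, and $y^2=\exp(2\pi i\mu_1)$ for all $\mu_1\in\Lambda$.

By \cite[Chapters 5--7]{ABV}, this identifies $\Phi(G)$ with the set of $\wh G$-orbits of such \emph{geometric parameters} $(y,\Lambda)$. The stabilizer $Z_\phi$ of $(y,\Lambda)$ is the semidirect product of $S_\phi$ and a normal unipotent subgroup. We inflate representations of $S_\phi$ to $Z_\phi$. (In \cite{ABV} flats are defined by positive eigenvalues. The substitution $(y,\mu)\mapsto(y^{-1},-\mu)$ exchanges the two conventions.)

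Let $x=g\wh Q$ be fixed by $y$, and put $\wh{\mf q}_x=\Ad(g)\Lie\wh Q$. The centralizer of $y^2$ in $\wh{\mf g}$ has two parabolic subalgebras: its intersection with $\wh{\mf q}_x$, and $\bigoplus_{n\in\Z_{\le0}}\wh{\mf g}_n$. They share a Cartan subalgebra, so $\Lambda\cap\wh{\mf q}_x$ is non-empty. Decomposing $\wh{\mf q}_x$ under one of its elements shows that this intersection projects onto a flat in the Levi quotient. Projecting $g^{-1}yg$ and $\Ad(g^{-1})(\Lambda\cap\wh{\mf q}_x)$ therefore gives a geometric parameter of $L$. We denote its class by $\phi_x$. If $s$ also fixes $x$, projection gives a semisimple element $s_x\in Z_{\phi_x}$.

This extends our earlier notation for flags fixed by all of $\phi$. Only finitely many classes $\phi_x$ occur, since there are finitely many possible infinitesimal characters. Each occurs on a constructible set. The construction is transitive in $Q$.

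It is also compatible with endoscopy. The flat of $\mu$ in $\Lie\wh H_s$ is contained in $\Lambda$, and it meets $\wh{\mf q}_x$ when $x\in\mc P_Q^{y,s}$. So $\phi_x$ may be computed inside $\mc H_s$. An auxiliary embedding shifts $\mu$ by a central element $a$ and multiplies $y$ by $\exp(\pi ia)$. This preserves the fixed flags and commutes with the projections.

\subsection{The stable identity}

\begin{proposition}\label{prop:stable}
For every quasi-split real group $G$, every $Q$ and every $\phi\in\Phi(G)$,
\[
J_QS\Theta_\phi=\int_{\mc P_Q^y}S\Theta^L_{\phi_x}\,d\chi .
\]
\end{proposition}

\begin{proof}
Let $\Delta_Q(\phi)$ be the left side minus the right side. We argue by induction on the semisimple rank. There is nothing to prove if $Q=G$, so we assume that $G$ is not a torus.

\smallskip
\emph{Step 1: non-discrete parameters.} Suppose that $\phi$ factors through a proper standard Levi subgroup $M$. Localize the integral with respect to $A_{\wh M}$. As in the proof of Proposition \ref{prop:E}, the $y$-stable $\wh M$-orbits on the fixed locus are indexed by the elements $w$ of Lemma \ref{lem:J}(2). The orbit indexed by $w$ is the flag variety attached to $M\cap w^{-1}Qw$. By the induction hypothesis for $M$, its contribution is the $w$-term of $J_QI_M^GS\Theta^M_\phi$. Hence $\Delta_Q(\phi)=0$.

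\smallskip
\emph{Step 2: reduction to $Q=B$.} Let $\phi$ be discrete, and suppose that $Q$ is minimal with $\Delta=\Delta_Q(\phi)\ne0$. We claim that $L$ is a torus. By transitivity, Fubini's theorem and the induction hypothesis for $L$, we have $J_{Q'\cap L}\Delta=\Delta_{Q'}(\phi)=0$ for $Q'\subsetneq Q$. In a non-elliptic maximal torus of $L(\R)$, the elements which are contracting for some proper parabolic subgroup of $L$ are dense. By \eqref{eq:J}, the stable virtual character $\Delta$ vanishes on all such tori. The same holds for each of its components with a fixed infinitesimal character, and these are stable too.

Suppose that $L$ is not a torus, and let $T_e$ be an elliptic maximal torus of $L$. As $L$ is quasi-split, $T_e$ has a noncompact root $\alpha$. Every component of $T_e(\R)$ meets the center of $L(\R)$, so it contains a semiregular point for $\alpha$. Consider the Weyl numerator of $\Delta$ near that point. It is analytic on the whole component (on a double cover, if necessary). By Harish-Chandra's matching conditions \cite{HC65}, its odd normal derivatives along the wall are given by derivatives on the adjacent non-elliptic torus, so they vanish. By stability the numerator is odd under the reflection in $\alpha$, so its even normal derivatives vanish as well. Hence it is zero. Thus $\Delta=0$, a contradiction. It remains to prove $\Delta_B(\phi)=0$.

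\smallskip
\emph{Step 3: translation to the walls.} Passing to a $z$-extension, we may assume that $G_\der$ is simply connected. We may also assume that $\mu\in X^*(T)_\C$, that $\langle\mu,\alpha^\vee\rangle$ is a positive integer for each simple root $\alpha$, and that $y$ normalizes $\wh T$ and acts by $-1$ on the roots. The stabilizer of $\Lambda$ is then the Borel subgroup $\wh B^-$ opposite to $\wh B$.

Write $[\eta,\lambda]$ for the character of $T(\R)$ with geometric parameter $(\eta,\lambda)$, where $\eta$ is taken up to $\wh T$-conjugacy. Its product with an algebraic character $\xi\in X^*(T)$ is $[\eta,\lambda+\xi]$. Let $W$ be the absolute Weyl group. Compatibility with infinitesimal characters gives
\[
\Delta_B(\phi)=\sum_{\eta}\sum_{w\in W}c(\eta,w)\,[\eta,w\mu].
\]

Fix a simple root $\alpha$. Choose $\xi\in X^*(T)$ with $\langle\xi,\alpha^\vee\rangle=\langle\mu,\alpha^\vee\rangle$ which vanishes on the other simple coroots. Then $\mu'=\mu-\xi$ is dominant, with stabilizer $\{1,s_\alpha\}$ in $W$. Let $\phi'$ be the parameter given by the same $y$ and the flat $\Lambda'$ of $\mu'$. It is not discrete, because $\mu'$ is singular. Define a linear map by $\operatorname{sp}[\eta,w\mu]=[\eta,w\mu']$. We claim that
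\begin{equation}\label{eq:sp}
\operatorname{sp}\Delta_B(\phi)=\Delta_B(\phi').
\end{equation}

Consider first the characters. The translation functor from $\mu$ to $\mu'$ tensors with the algebraic representation $V$ of extremal weight $-\xi$, and then projects to the infinitesimal character $\mu'$. It sends each member of the packet of $\phi$ to a limit of discrete series or to zero. The non-zero images are the members of the packet of $\phi'$, each obtained once \cite[\S4.3]{She82}, \cite[Chapter 16]{ABV}. So it sends $S\Theta_\phi$ to $S\Theta_{\phi'}$. By \eqref{eq:J}, $J_B$ commutes with multiplication by the character of $V$. Since $\mu$ is regular, the only weight $\beta$ of $V$ with $w\mu+\beta\in W\mu'$ is $\beta=-w\xi$. Hence $\operatorname{sp}J_BS\Theta_\phi=J_BS\Theta_{\phi'}$.

Consider next the integrals, which are both over $\mc P_B^y$. Given $x$, choose $u\in\wh B^-$ such that $u\wh Tu^{-1}$ fixes $x$. The group $\wh B^-$ stabilizes both flats. So $\Ad(u)\mu\in\Lambda$ and $\Ad(u)\mu'\in\Lambda'$, and both lie in the Borel subalgebra of $x$. They project to $w\mu$ and $w\mu'$ for the same $w$, and the projection of $y$ is the same in both cases. This proves \eqref{eq:sp}.

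By Step 1, $\Delta_B(\phi')=0$. Therefore $c(\eta,ws_\alpha)=-c(\eta,w)$ for every simple root $\alpha$.

\smallskip
\emph{Step 4: one vanishing coefficient.} It now suffices to show that $c(\eta,w_0)=0$ for the longest element $w_0$. For $0<v<1$, the character $[\eta,w_0\mu]$ has absolute value greater than $1$ at the contracting element $\prod_{\beta>0}\beta^\vee(v)$. By Lemma \ref{lem:J}(3), it does not occur in $J_BS\Theta_\phi$. In the integral, $\mu$ projects to $w_0\mu$ only at the flag with stabilizer $\wh B^-$. That flag is not fixed by $y$, which carries $\wh B^-$ to $\wh B$. Hence $c(\eta,w_0)=0$.
\end{proof}

\subsection{Proof of the main theorem, part (3)}

Every $\wh H_s$-orbit in $\mc P_Q^s$ containing a $y$-fixed point belongs to $\mc Y(s)$. Apply Proposition \ref{prop:stable} to $H_s$ and each $Q_Y$, and substitute in \eqref{eq:E}. By the compatibility in \S\ref{ss:setup},
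\begin{equation}\label{eq:Ereal}
E_Qf(\phi,s)=\int_{\mc P_Q^{y,s}}f(\phi_x,s_x)\,d\chi .
\end{equation}
Together with \eqref{eq:factor} and \eqref{eq:ECI}, this proves Theorem \ref{thm:real}.

Now let $f$ be the character of a representation $\rho'$ of the centralizer of $\phi'\in\Phi(L)$. Fix a geometric parameter for $\phi'$, with stabilizer $Z_{\phi'}\subset\wh L$. Consider the $g\in\wh G$ for which $y$ fixes $g\wh Q$ and the projection of \S\ref{ss:setup} yields exactly this geometric parameter. Their cosets form an $S_\phi$-stable constructible subset $X\subset\wh G/Z_{\phi'}\wh U$. It maps bijectively and equivariantly onto the locus in $\mc P^y_Q$ where $\phi_x$ is equivalent to $\phi'$. By \eqref{eq:Ereal} and Lemma \ref{lem:Lef}, $E_Qf(\phi,\cdot)\in R(S_\phi)$.

Thus $E\circ(E^0)^{-1}$ preserves $\mc R(G)$. By \eqref{eq:unip} it is an automorphism of $\mc R(G)$. Since $E^0$ and the maps $\Psi_L^\bas$ are integral isomorphisms, so is $\Psi$. \qed

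\begin{example}
Let $G=\mathrm{GL}_2$ and $b=(m,n)$ with $m>n$, so that $G_b=T$. Let $\pi=\chi_1\boxtimes\chi_2$, where $\chi_1\chi_2^{-1}(v)=v^k\operatorname{sgn}(v)$ with $k\geq1$. The label $\iota_{\mf w}(\pi)$ is the character $s_1^ms_2^n$ of $\wh T$. Let $\phi$ be the parameter of the discrete series constituent of $I_T^G(\pi)$. Its element $y$ fixes two flags, which give $\pi$ and $\pi\otimes(\operatorname{sgn}\boxtimes\operatorname{sgn})$. Hence
\[
\Psi(\pi)=(\chi_1\oplus\chi_2,\ s_1^ms_2^n)+(\phi,\ z^{m+n}).
\]
So non-regular terms occur over $\R$, although real parameters have no $\mathrm{SL}_2$-factor.
\end{example}

\begin{example}
Let $G=\mathrm U(2,1)$ and let $\phi$ be discrete. Then $\mc P_B^y$ is the conic of isotropic flags for a quadratic form on $\C^3$. It meets each of the two Schubert divisors relative to $\wh B^-$ in two points, and the rest has Euler characteristic $-2$. If $\alpha$ and $\beta$ are the simple roots, the characters with differentials $\mu$, $s_\alpha\mu$ and $s_\beta\mu$ therefore occur in $J_BS\Theta_\phi$ with coefficients $-2$, $2$ and $2$. These are the classical stable discrete series constants, with their signs.
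\end{example}

\end{document}
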